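# The Bombieri–Zannier height bound is sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bombieri and Zannier determined the limit infimum of the Weil height on fields of totally $p$-adic numbers up to a factor of about 2. Fili conjectured that, for algebraic integers, their upper bound is the true value. We prove that their lower bound is the true value up to an absolute additive constant, uniformly over all finite sets of primes and all local fields. Fili's conjecture fails in every case over $\mathbb Q$. For a single totally split prime we determine the limit infimum to within $O(p^{-3})$, and we complete the answer to a question of Dubickas and Mossinghoff.

## 1. Introduction

Let $h$ be the absolute logarithmic Weil height. Fix a nonempty finite set $S$ of primes. For each $p\in S$ fix a finite Galois extension $K_p/\mathbb Q_p$, with ring of integers $O_p$, ramification index $e_p$ and residue field of size $q_p$. Let $L$ be the field of algebraic numbers whose minimal polynomial splits in every $K_p$. Put
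$$c_p=\frac{\log p}{e_p},\qquad N_p=q_p-1,\qquad \sigma=\sum_{p\in S}\frac{c_p}{N_p}.$$

Let $L_0=L$, let $L_1$ be its ring of integers, and let $L_2=L_1^\times$. For $\kappa\in\{0,1,2\}$ define
$$\ell_\kappa=\liminf_{\alpha\in L_\kappa}h(\alpha),\qquad h_\kappa=\inf\{h(\alpha):\alpha\in L_\kappa,\ h(\alpha)>0\}.$$
Thus $\ell_\kappa$ is the infimum of the numbers $x$ such that infinitely many elements of $L_\kappa$ have height at most $x$.

### Previous results

Bombieri and Zannier [BZ] proved
$$\ell_0\ge\frac12\sum_{p\in S}\frac{c_p}{q_p+1},\tag{1}$$
and they proved $\ell_0\le\sigma$ when every $K_p=\mathbb Q_p$. Fili and Petsche [FiP] improved the lower-order terms in (1).

Fili [Fi] proved $\sigma/2\le\ell_1\le\sigma$ in general. He conjectured that $\ell_1=\sigma$ and asked whether $\ell_0=\ell_1$. The later constructions of Petsche–Stacy [PS] and Checcoli–Fehm [CF] do not go below $\sigma$. To my knowledge, $\sigma$ has remained the best upper bound for $\ell_0$ and $\ell_1$.

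More is known when $S=\{p\}$ and $K_p=\mathbb Q_p$. For odd $p$, Pottmeyer [Po2], improving [DM] and [Po1], recently proved
$$(p+1-\kappa)\,h_\kappa\ge\tfrac12\log\frac{p^2+3}{4}.\tag{2}$$
The upper bounds for $h_\kappa$ in [Po1] exceed this lower bound by about $(\log 2)/p$. Dubickas and Mossinghoff [DM] asked for which $p$ one has $h_0<h_2$. This is known for $p=2,3,5$ [DM, Po1, Po2]. Pottmeyer [Po1] asked for which primes, if any, $h_0<h_1<h_2$.

### New results

Put $q_0=\min_{p\in S}q_p$ and
$$\Delta=\sup_{y\ge1}\ \sum_{p\in S}c_p\min\Big(\frac1y,\frac{y}{N_p^2}\Big).$$

**Theorem A.** *We have $\Delta\le\log16$ and*
$$\frac\sigma2-\Delta\ \le\ \ell_0\le\ell_1\le\ell_2\ \le\ \frac\sigma2+\frac32\Delta+\frac{1+\log q_0}{2(q_0-1)}.$$
*In particular, for every $S$, every choice of the $K_p$ and every $\kappa$,*
$$|\ell_\kappa-\sigma/2|<6 .$$

The upper bound is the new part. It shows that the constant $1/2$ in (1) is optimal, even for units. For example, if the primes up to $x$ are required to split completely, then $\ell_\kappa=\frac12\log x+O(1)$. The previous upper bound for $\ell_0$ was $\log x+O(1)$.

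**Theorem B.** *For every $S$ and every choice of the $K_p$, we have $\ell_1<\sigma$.*

**Theorem C.** *Let $S=\{p\}$ and $K_p=\mathbb Q_p$. For $p\ge11$,*
$$(p+1-\kappa)\,\ell_\kappa\le\tfrac12\log\frac{p^2+32}{4}.$$
*Consequently both $h_\kappa$ and $\ell_\kappa$ equal $\dfrac{\log(p/2)}{p+1-\kappa}+O(p^{-3})$, and*
$$h_0\le\ell_0<h_1\le\ell_1<h_2\qquad(p\ge11).$$
*Also $h_0<h_2$ for $p=7$. Together with the known cases, $h_0<h_2$ for every prime.*

By (2), the order of the error term is exact.

All three theorems come from an exact formula. For a binary form $F$ of degree $n$, a place $v$ of $\mathbb Q$ and $z=[x:y]\in\mathbb P^1(\mathbb C_v)$, put
$$|F|_v(z)=\frac{|F(x,y)|_v}{\max(|x|_v,|y|_v)^n}.$$
We identify $x$ with $[x:1]$. Let $T=S\cup\{\infty\}$ and let $E_\infty$ be the unit circle. For $p\in S$, let $E_p$ be $\mathbb P^1(K_p)$, $O_p$ or $O_p^\times$ according as $\kappa=0,1,2$. Write $|F|_{E_v}$ for the maximum of $|F|_v$ on $E_v$. For a nonzero form $Q\in\mathbb Z[X,Y]$ of degree $n\ge1$, put
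$$\Phi_\kappa(Q)=-\frac1n\sum_{v\in T}\log|Q|_{E_v}.$$

**Theorem D.** $\ \ell_\kappa=\sup_Q\Phi_\kappa(Q)$.

### Sources of the method

The starting point is the work of Faber and Petsche [FaP] over $\mathbb F_q(T)$. Following Petsche and Pottmeyer, they bound the height from below using auxiliary functions that are small on all local points. They then use the case of equality to find where the conjugates must lie, and they construct polynomials with roots in those positions. Hensel's lemma gives splitting, and an averaging argument controls the heights of the factors.

We carry out this plan over $\mathbb Q$, using all auxiliary forms at once. A separation argument supplies the distribution of the conjugates.

Theorem D is a counterpart, under splitting conditions, of duality theorems of Ballaÿ [Ba], Smith [Sm] and Burgos Gil–Menares–Qu–Sombra [BMQS]; see also Qu–Yang [QY]. Section 3.2 adapts the argument of Zhang's arithmetic Nakai–Moishezon theorem [Zh]. Section 4 uses a weighted form of the discriminant argument of [BZ]. None of these duality or positivity theorems is assumed.

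## 2. Preliminaries

Fix embeddings $\overline{\mathbb Q}\subset\mathbb C_v$, and put
$$d_v([x:y],[x':y'])=\frac{|xy'-x'y|_v}{\max(|x|_v,|y|_v)\max(|x'|_v,|y'|_v)}.$$
At a finite place, $d_v$ is an ultrametric bounded by 1. For a nonzero form $F$,
$$|F|_v(z)=M_v(F)\prod_{F(\beta)=0}d_v(z,\beta),$$
where roots are counted with multiplicity. Here $M_p$ is the Gauss norm and $M_\infty$ is the Mahler measure. If $F$ has integer coefficients, then
$$0\le\sum_{F(\beta)=0}h(\beta)\le\log M_\infty(F)\le\log|F|_{E_\infty}.\tag{3}$$
The middle inequality is an equality when $F$ is primitive.

Let $\alpha\in L_\kappa$ with $Q(\alpha,1)\ne0$. Average $\log|Q|_v$ over the conjugates of $\alpha$ and sum over all $v$. By the product formula the result is $-nh(\alpha)$. The term at $v$ is at most $0$ if $v\notin T$. It is at most $\log|Q|_{E_v}$ if $v\in T$, by the maximum principle when $v=\infty$. Hence
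$$h(\alpha)\ge\Phi_\kappa(Q).\tag{4}$$
Writing $\lambda=\sup_Q\Phi_\kappa(Q)$, we get $\ell_\kappa\ge\lambda$.

Let $\varpi$ denote a uniformizer of $K_p$.

**Lemma 1.** *Let $z\in\mathbb C_p$. The Haar average of $\log|s-z|_p$ over $s\in a+\varpi^iO_p$ is at least $-c_p(i+1/N_p)$. Its average over $O_p^\times$ is at least $-c_pq_p/N_p^2$.*

*Proof.* The elements $s\in K_p$ with $|s-z|_p<|\varpi|_p^j$ lie in one class modulo $\varpi^{j+1}$. Their proportion is at most $q_p^{\,i-j-1}$ in the first case, for $j\ge i$. It is at most $1/(N_pq_p^j)$ in the second case, for $j\ge0$. Sum over $j$. ∎

Dividing $Q$ by its content does not decrease $\Phi_\kappa(Q)$, so the supremum may be taken over primitive forms. Lemma 1 and (3) then show that $\lambda<\infty$. Also $\lambda\ge\Phi_\kappa(X)=0$.

## 3. Proof of Theorem D

Fix $0<\varepsilon<1$ and put $t=\lambda+\varepsilon$. We will construct arbitrarily large subsets of $L_\kappa$ whose average height is at most $\lambda+O(\varepsilon)$.

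### 3.1. The distribution of the conjugates

Put $\delta_\infty=\varepsilon$. Let $A_\infty$ be a finite, conjugation-stable subset of $E_\infty$ such that every point of $E_\infty$ is within $\varepsilon^2$ of it.

For $p\in S$ put $\delta_p=p^{-k}$, where $k\ge1$ is chosen below. Let $A_p$ contain one point from each closed $d_p$-disc of radius $\delta_p$ in $E_p$. For $a\in A_v$ define
$$Q[a]=\log M_v(Q)+\sum_{Q(\beta)=0}\log\max(d_v(a,\beta),\delta_v).$$
Then $(Q_1Q_2)[a]=Q_1[a]+Q_2[a]$.

At a finite place, $e^{Q[a]}$ is the supremum of $|Q|_p$ on the $\mathbb C_p$-disc of radius $\delta_p$ about $a$. At infinity, if $z\in E_\infty$ and $|z-a|\le\varepsilon^2$, then $d_\infty(z,\beta)\le(1+\varepsilon)\max(d_\infty(a,\beta),\varepsilon)$. So the definition of $\lambda$ gives, for every $Q$,
$$\max_{(a_v)\in\prod A_v}\ \frac1{\deg Q}\sum_{v\in T}Q[a_v]\ \ge\ -t .$$

Regard the quantities being maximized as the coordinates of a vector attached to $Q$. By taking products $Q_1^iQ_2^j$, we see that the closure of the set of these vectors is convex. It misses the open convex set where all coordinates are less than $-t$. A separating hyperplane therefore gives a probability distribution on $\prod A_v$ under which every such vector has mean at least $-t$. Its marginals are probability vectors $(m_a)_{a\in A_v}$ with
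$$\sum_{v\in T}\sum_{a\in A_v}m_a\,Q[a]\ge-t\deg Q\qquad\text{for all }Q.\tag{5}$$
Since $Q$ has rational coefficients, we may average the weights. We thus assume that they are invariant under complex conjugation at $\infty$, and under the action of $\mathrm{Gal}(K_p/\mathbb Q_p)$ on discs at $p$.

We claim that, for large $k$,
$$m_a\le\varepsilon\qquad(a\in A_p,\ p\in S).\tag{6}$$
Let $g=[K_p:\mathbb Q_p]$ and $s\ge1$. By the pigeonhole principle there is a nonzero integer form $Q$ of degree $s$, with coefficients bounded by $p^{kg/(s+1)}$, such that $|Q|_p(a)\le p^{-k}$. Then $Q[a]\le-k\log p$. Every other $Q[a']$ is at most $0$ at a finite place, and at most $kg\log p/(s+1)+2s$ at infinity. So (5) gives
$$m_a\le\frac g{s+1}+\frac{(t+2)s}{k\log p}.$$
Choosing $s$ large and then $k$ large proves (6). We fix such a $k$. Until the end of Section 3, implied constants may depend on all the data chosen so far.

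Define bounded, Galois-invariant functions on $\mathbb P^1(\mathbb C_v)$ by
$$u_v(z)=\sum_{a\in A_v}m_a\log\max(d_v(z,a),\delta_v)\quad(v\in T),\qquad u_v=0\quad(v\notin T).$$
Apply (5) to the primitive minimal form of a point $\beta\in\mathbb P^1(\overline{\mathbb Q})$ with conjugates $\beta_1,\dots,\beta_d$. This gives
$$h(\beta)+\frac1d\sum_v\sum_{i=1}^d u_v(\beta_i)\ge-t.\tag{7}$$

### 3.2. A lattice with small covering radius

For a form $F$ of degree $n$ over $\mathbb C_v$, put
$$\|F\|_v=\sup_{z\in\mathbb P^1(\mathbb C_v)}|F|_v(z)\,e^{-nu_v(z)}.$$
These norms are submultiplicative and Galois-invariant.

Let $V_n$ be the space of real forms of degree $n$, with norm $\|\cdot\|_\infty$. Let $\Lambda_n$ be the lattice of rational forms of degree $n$ with $\|F\|_p\le1$ for every prime $p$. Since $u_p\le0$, these forms have integer coefficients. Also $\Lambda_m\Lambda_n\subset\Lambda_{m+n}$.

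Let $\varrho_n$ be the covering radius of $\Lambda_n$ in $V_n$. For a nonzero rational form $P$ of degree $d\ge1$, let $\varrho_n(P)$ be the covering radius of the image of $\Lambda_n$ in $V_n/PV_{n-d}$, with the quotient norm.

**Lemma 2.** *For fixed $P$, we have $\varrho_n(P)\ll_P e^{tn}$.*

*Proof.* If $P=P_1P_2$, scale the factors so that $P_1\in\Lambda_{d_1}$. Then
$$\varrho_n(P)\le\varrho_n(P_1)+\|P_1\|_\infty\,\varrho_{n-d_1}(P_2).$$
So we may assume that $P$ is irreducible.

Let $\xi=(\beta,1)$ be a zero of $P$, or let $\xi=(1,0)$ if $P$ is a multiple of $Y$. Let $\Omega$ be the number field generated by the coordinates of $\xi$. For $n\ge d$, evaluation at $\xi$ identifies $V_n/PV_{n-d}$ with $\Omega\otimes\mathbb R$.

Let $\xi_1,\dots,\xi_d$ be the conjugates of $\xi$. Write $|\xi_i|_v$ for the maximum norm, and put $R_{v,i}=(|\xi_i|_v\,e^{u_v(\xi_i)})^n$. By (7),
$$\prod_{v}\prod_iR_{v,i}\ge e^{-tnd}.\tag{8}$$

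We first show that every $y\in\Omega\otimes\mathbb Q_v$, with conjugate components $y_1,\dots,y_d$, equals $F(\xi)$ for a form $F$ of degree $n$ over $\mathbb Q_v$ satisfying
$$\|F\|_v\le C_v\max_i|y_i|_v/R_{v,i}.\tag{9}$$
Here $C_v$ is independent of $n$, and $C_v=1$ for almost all $v$.

For almost all primes $v$, all $R_{v,i}$ equal 1 and $\mathbb Z_v[\beta]$ is the maximal order of $\Omega\otimes\mathbb Q_v$. Then (9) is clear with $C_v=1$, as it is at these primes when $\xi=(1,0)$.

At each remaining place, there are forms $G_i$ of degree $n-d+1$ with
$$\|G_i\|_v\ll1,\qquad |G_i(\xi_i)|_v\gg R_{v,i}.$$
For $v\notin T$, take a power of $X$ or of $Y$. For $v\in T$, choose nonnegative integers $n_a=nm_a+O(1)$ with sum $n-d+1$. Put $\eta=\varepsilon$ at infinity and $\eta=p^k$ at $p$. The function $\max(d_v(\cdot,a),\delta_v)$ is the maximum of $|l|_v$ over three linear forms $l$: a normalized form vanishing at $a$, the form $\eta X$, and the form $\eta Y$. Let $l_a$ be the one that is largest at $\xi_i$, and take $G_i=\prod l_a^{n_a}$.

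Fix forms $H_i$ of degree $d-1$ such that $H_i(\xi_i)=1$ and $H_i(\xi_j)=0$ for $j\ne i$. The form
$$F'=\sum_i y_iG_iH_i/G_i(\xi_i)$$
has the required values and norm. Its coefficients lie in a fixed finite Galois extension of $\mathbb Q_v$, and all its Galois conjugates have the same values and norm. Take $F=\mathrm{Tr}(\omega F')$, where $\omega$ is a fixed element of trace 1. This proves (9).

By (9) at the finite places, the image of $\Lambda_n$ contains the fractional ideal
$$\mathfrak a=\{y\in\Omega:\ |y_i|_p\le R_{p,i}/C_p\text{ for all }p,i\}.$$
Its norm is $\ll\prod_{p,i}R_{p,i}^{-1}$. By (8) and Minkowski's theorem, $\mathfrak a$ contains some $y\ne0$ with $|y_i|_\infty\ll e^{tn}R_{\infty,i}$ for all $i$. Multiplying $y$ by a fixed integral basis of $\Omega$ gives $d$ independent elements of $\mathfrak a$. By (9) at infinity, each has quotient norm $\ll e^{tn}$. This bounds the covering radius. ∎

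**Lemma 3.** $\varrho_n\ll e^{(t+\varepsilon)n}$.

*Proof.* Call $\tau$ *admissible* if there are $d\ge1$ and $0\ne P\in\Lambda_d$ with $\|P\|_\infty\le e^{\tau d}$. Admissible numbers exist. Fix one, together with $P$.

Let $\mathcal B_n$ be the unit ball of $V_n$, and put $\chi_n=\log(\operatorname{vol}\mathcal B_n/\operatorname{covol}\Lambda_n)$. Let $U=PV_{n-d}$. We have
$$\mathcal B_n\cap U\supset e^{-\tau d}P\mathcal B_{n-d},\qquad \Lambda_n\cap U\supset P\Lambda_{n-d}.$$
So in $U$ the ratio of volume to covolume is at least $\exp(\chi_{n-d}-\tau d(n-d+1))$. In $V_n/U$ the corresponding ratio is at least $\varrho_n(P)^{-d}\gg e^{-tdn}$.

Let $\overline{\mathcal B}_n$ be the image of $\mathcal B_n$ in $V_n/U$. By convexity, the fibre of $\mathcal B_n$ over each point of $\frac1n\overline{\mathcal B}_n$ contains a translate of $(1-\frac1n)(\mathcal B_n\cap U)$. Hence
$$\chi_n\ge\chi_{n-d}-(\tau+t)dn-O(\log n).$$
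Summing gives $\chi_n\ge-\frac12(\tau+t)n^2-O(n\log n)$.

By Minkowski's theorem, every number greater than $(\tau+t)/2$ is therefore admissible. After finitely many repetitions we find that $t+\varepsilon$ is admissible. For a corresponding $P$,
$$\varrho_n\le\varrho_n(P)+e^{(t+\varepsilon)d}\varrho_{n-d}.$$
Apply Lemma 2 and sum a geometric series. ∎

### 3.3. Local forms whose splitting is stable

Fix $p\in S$, and let $\Gamma=\mathrm{Gal}(K_p/\mathbb Q_p)$ and $g=|\Gamma|$. On discs outside $O_p$ we use the coordinate $1/x$ in place of $x$.

There is an integer $r\ge1$, depending only on the fields $K_p$, with the following property. Each disc $a+p^kO_p$ contains a subdisc of radius $p^{-k-r}$ that avoids 1 and is disjoint from its images under $\Gamma\setminus\{1\}$.

To see this, fix a nonzero $\omega\in O_p$ generating $K_p$, and consider the $g+1$ points $b=a+p^kj\omega$ with $0\le j\le g$. Take $r$ larger than the valuations of all $j\omega$ and $j(\gamma\omega-\omega)$, for $1\le j\le g$ and $\gamma\ne1$. Each of the $g$ congruences $b\equiv1$ and $\gamma b\equiv b \pmod{p^{k+r}}$ then holds for at most one of these points. So some point satisfies none of them.

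Let $N$ be large, with $N\equiv1$ modulo $2p\,[K_p:\mathbb Q_p]\,\varphi(p^k)$ for every $p\in S$. For each $\Gamma$-orbit $\mathcal O$ of discs in $E_p$, let $m_{\mathcal O}$ be its total weight. Choose nonnegative multiples $n_{\mathcal O}$ of $\varphi(p^k)$ such that
$$n_{\mathcal O}=Nm_{\mathcal O}/g+O(1),\qquad g\sum_{\mathcal O} n_{\mathcal O}=N-1.$$
In one disc of each orbit, choose a subdisc $b+p^{k+r}O_p$ as above. Let $\mathcal X_p$ consist of the point 1, the points $b+p^{k+r}j$ with $0\le j<n_{\mathcal O}$ for each orbit, and all their conjugates. This is a $\Gamma$-stable set of $N$ points of $E_p$.

If $\kappa=2$, the product of these points lies in $1+p^k\mathbb Z_p$. Since $p\nmid N$, we can multiply all the points by one element of $1+p^k\mathbb Z_p$ so that their product becomes 1. This changes neither their discs nor their mutual distances.

Let $f_p\in\mathbb Z_p[X,Y]$ be a form of degree $N$ and Gauss norm 1 with zero set $\mathcal X_p$. If $\kappa\ge1$, take its $X^N$-coefficient to be 1. If $\kappa=2$, its $Y^N$-coefficient is then $-1$, because $N$ is odd.

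**Lemma 4.** *Put $w=\lceil3(r+1)\varepsilon N\rceil$. For large $N$, every form $F$ of degree $N$ over $\mathbb Q_p$ with $\|F-f_p\|_p\le p^{-w}$ has $N$ distinct roots in $E_p$.*

*Proof.* The disc about $a\in A_p$ contains $n_a=Nm_a+O(1)$ points of $\mathcal X_p$. Write them as $a+p^ks_j$. By the construction, the bound $\operatorname{ord}_p(j!)\le j$, and (6),
$$\sum_{i\ne j}\operatorname{ord}_p(s_i-s_j)\le\nu:=(r+1)\max_an_a\le(r+1)\varepsilon N+O(1)$$
for each $j$.

On this disc,
$$f_p(a+p^ks,1)=\gamma\,U(s)\prod_j(s-s_j),$$
where $U\in1+\varpi O_p[s]$ and $|\gamma|_p=e^{Nu_p(a)+O(1)}$. The function $u_p$ is constant on the corresponding $\mathbb C_p$-disc. Hence all coefficients of $\gamma^{-1}(F-f_p)(a+p^ks,1)$ have valuation at least $w-O(1)$, which exceeds $2\nu$ for large $N$.

By Hensel's lemma, $F(a+p^ks,1)$ has a root $s_j'\in O_p$ with $\operatorname{ord}_p(s_j'-s_j)>\nu$ for every $j$. These roots are distinct, since $\operatorname{ord}_p(s_i-s_j)\le\nu$. Summing over the discs gives $N$ roots. ∎

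### 3.4. The global form

Choose nonnegative integers $n_a=Nm_a+O(1)$, for $a\in A_\infty$, with sum $N-1$. Put $G=\prod(X-aY)^{n_a}$, so that $|G(0,1)|=1$. Let $f_\infty$ be the coefficientwise real part of $(X-Y/G(0,1))\,G$. Its $X^N$-coefficient is $1$, its $Y^N$-coefficient is $-1$, and $\|f_\infty\|_\infty\ll1$.

Let $Z=1,\ Y,\ XY$ for $\kappa=0,1,2$ respectively. By the Chinese remainder theorem there is an integer form $F_0$ of degree $N$ such that $\|F_0-f_p\|_p\le p^{-w}$ for all $p\in S$, and such that $Z$ divides $F_0-f_\infty$.

Put $D=\prod_{p\in S}p^{w+2k}$. Choose $G'\in\Lambda_{N-\kappa}$ within distance $\varrho_{N-\kappa}$ of $(F_0-f_\infty)/(DZ)$, and set
$$F=F_0-DZG'.$$
Since $\|Z\|_p\le p^{2k}$, Lemma 4 applies to $F$ at every $p\in S$. Moreover $F(x,1)$ is monic of degree $N$ if $\kappa\ge1$, and it has constant term $-1$ if $\kappa=2$. So $F$ has $N$ distinct roots, and all of them, except possibly $\infty$, lie in $L_\kappa$.

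By Lemma 3, $\|F\|_\infty\ll De^{(t+\varepsilon)N}$. The mean of $u_\infty$ on the unit circle equals the mean of $\log^+(\varepsilon/|z-1|)$, which is at most $\varepsilon$. So by (3) the average height of the roots of $F$ is at most
$$\frac{\log M_\infty(F)}N\le\frac{\log\|F\|_\infty}N+\varepsilon\le\lambda+3\varepsilon+3(r+1)\varepsilon\sum_{p\in S}\log p+o(1).$$

For each $x<\ell_\kappa$, only finitely many elements of $L_\kappa$ have height at most $x$. The average is therefore at least $x-o(1)$. Let $N\to\infty$ and then $\varepsilon\to0$. Since $r$ does not depend on $\varepsilon$, we get $\ell_\kappa\le\lambda$. This proves Theorem D. ∎

## 4. Proof of Theorem A

Taking $y=1$ in the definition of $\Delta$ gives $\sum c_p/N_p^2\le\Delta$. The right side of (1) equals $\sigma/2-\sum c_p/(q_p^2-1)$, so the lower bound follows.

Next, use $N_p\ge p-1$, $c_p\le\log p$ and Chebyshev's bound $\sum_{p-1\le u}\log p\le u\log4$. They give
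$$\sum_{p\in S}c_p\min\Big(\frac1y,\frac y{N_p^2}\Big)\le\int_y^\infty\frac{2y}{u^3}\sum_{p-1\le u}\log p\ du\le\log16 .$$

By Theorem D, it remains to bound $\Phi_2(Q)$ for a primitive form $Q$ of degree $n$. If $Q$ is small on $O_p^\times$, it has many roots in every nonzero residue class. A discriminant estimate then forces $Q$ to be large at infinity. Repeated roots weaken this estimate, but we will see that their total effect over all primes is bounded.

For each distinct root $\beta$ of $Q$, let $m_\beta$ be its multiplicity divided by $n$. Put
$$A=\tfrac1n\log|Q|_{E_\infty},\qquad B_p=-\tfrac1n\log|Q|_{E_p},$$
so that $\Phi_2(Q)=\sum_{p\in S} B_p-A$. Let $\mathcal R$ be the set of roots with $m_\beta\le1/(q_0-1)$. For every place $v$, define a sum over ordered pairs:
$$J_v=-\sum_{\substack{\beta,\beta'\in\mathcal R\\ \beta\ne\beta'}}m_\beta m_{\beta'}\log d_v(\beta,\beta').$$
The weights are Galois-invariant. So the product formula and (3) give
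$$\sum_vJ_v=\sum_{\substack{\beta,\beta'\in\mathcal R\\ \beta\ne\beta'}}m_\beta m_{\beta'}\big(h(\beta)+h(\beta')\big)\le2A.\tag{10}$$
At a finite place, every term of $J_v$ is nonnegative.

**The infinite place.** Put $z^*=z$ if $|z|\le1$, and $z^*=1/\bar z$ otherwise. Put $\rho=1-1/q_0$. Then
$$d_\infty(z,z')\le|1-z^*\overline{z'^*}|\le\rho^{-1}|1-\rho z^*\overline{z'^*}|.$$
Expanding the logarithm gives
$$\sum_{\beta,\beta'\in\mathcal R}m_\beta m_{\beta'}\log|1-\rho\beta^*\overline{\beta'^*}|=-\sum_{j\ge1}\frac{\rho^j}j\Big|\sum_{\beta\in\mathcal R}m_\beta(\beta^*)^j\Big|^2\le0.$$
Removing the diagonal terms, we obtain
$$-J_\infty\le\log\frac1\rho+\log\frac1{1-\rho}\sum_{\beta\in\mathcal R}m_\beta^2\le\frac{1+\log q_0}{q_0-1}.\tag{11}$$

**A prime $p\in S$.** Write $N=N_p$. Let $a$ run through representatives in $O_p^\times$ of the $N$ nonzero residue classes. Put
$$x_{\beta,a}=\min\Big(1,\frac{-\log d_p(\beta,a)}{c_p}\Big),\qquad t_a=\sum_\beta m_\beta x_{\beta,a},\qquad t=\min_at_a.$$
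Say that $\beta$ *belongs to* $a$ if $x_{\beta,a}>0$. Each root belongs to at most one $a$. Hence $\sum t_a\le1$ and $t\le1/N$.

Average $-\log d_p(s,\beta)$ over $s\in a+\varpi O_p$. The result equals $c_px_{\beta,a}$ if $x_{\beta,a}<1$. Otherwise it is at most $c_p(1+1/N)$, by Lemma 1. Choosing $a$ with $t_a=t$, we get
$$B_p\le c_p(1+1/N)\,t\le c_pt+c_p/N^2.\tag{12}$$

Call a root *heavy* if $m_\beta>1/N$, and let $H$ be the number of heavy roots. At least $N-H$ of the representatives have no heavy root belonging to them. All roots belonging to such a representative lie in $\mathcal R$. By the ultrametric inequality,
$$-\log d_p(\beta,\beta')\ge c_p\min(x_{\beta,a},x_{\beta',a})\ge c_p\,x_{\beta,a}x_{\beta',a}.$$
Summing over the pairs that belong to these representatives gives
$$\frac{J_p}{c_p}\ \ge\ (N-H)t^2-\sum_{m_\beta\le1/N}m_\beta^2\ \ge\ Nt^2-\sum_\beta\min(m_\beta,1/N)^2.$$
The last step uses $Ht^2\le H/N^2$. Since $2t\le Nt^2+1/N$, inequality (12) becomes
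$$B_p\le\frac{J_p}2+\frac{c_p}{2N_p}+\frac{c_p}{N_p^2}+\frac{c_p}2\sum_\beta\min(m_\beta,1/N_p)^2.\tag{13}$$

**Summation.** Take $y=1/m_\beta$ in the definition of $\Delta$. This gives
$$\sum_\beta\sum_{p\in S}c_p\min(m_\beta,1/N_p)^2\le\sum_\beta m_\beta\Delta=\Delta .$$
Now sum (13) over $p\in S$, and use (10) and (11):
$$\sum_{p\in S}B_p\le A+\frac{1+\log q_0}{2(q_0-1)}+\frac\sigma2+\Delta+\frac\Delta2 .$$
This is the required upper bound for $\Phi_2(Q)$. Finally, $\frac32\log16+\frac12(1+\log2)<6$. ∎

## 5. Proof of Theorem B

Let $Q$ be primitive of degree $n$, and put $A=\frac1n\log|Q|_{E_\infty}\ge0$. Lemma 1, applied to $O_p$, gives
$$\Phi_1(Q)\le\sigma-A.\tag{14}$$
Write $f(x)=Q(x,1)=(x-1)^rf_1(x)$ with $f_1(1)\ne0$, and put $\rho=r/n$.

Suppose $r>0$. On the disc $|z-1|\le\rho$ we have $|f(z)|\le e^{nA}(1+\rho)^n\le e^{nA+r}$. The Schwarz lemma then gives $|f(z)|\le e^{nA}(e|z-1|/\rho)^r$ on that disc. Use this bound at $z=e^{i\theta}$ for $|\theta|\le\rho/e$, and use $|f|\le e^{nA}$ on the rest of the circle. We get
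$$0\le\log M_\infty(Q)\le nA-\frac{r\rho}{\pi e}.$$
Together with the limit $z\to1$ in the Schwarz bound, this shows
$$\rho^2\le\pi eA,\qquad \tfrac1n\log|f_1(1)|\le A+\rho\log(e/\rho).\tag{15}$$
Both inequalities also hold for $r=0$, with $\rho\log(e/\rho)=0$.

Let $p\in S$ and let $J\ge1$ be an integer. For some $i\in\{1,\dots,J\}$, at most $n/J$ roots $z$ of $f_1$ satisfy $|z-1|_p=|\varpi|_p^i$. Average over $s\in1+\varpi^i+\varpi^{i+1}O_p$. For each of these roots, Lemma 1 shows that the average of $\log|s-z|_p$ is at least $\log|1-z|_p-2c_p$. Every other root satisfies $|s-z|_p\ge|1-z|_p$. Hence
$$\log|Q|_{O_p}\ge\log|f_1(1)|_p-c_p(2n/J+rJ).$$
Since $f_1(1)$ is a nonzero integer, $\sum_{v\in T}\log|f_1(1)|_v\ge0$. With (15), this gives
$$\Phi_1(Q)\le\rho\log(e/\rho)+(2/J+J\rho)\sum_{p\in S}c_p.\tag{16}$$

Suppose $\ell_1\ge\sigma$. By Theorem D and (14), there is a sequence of primitive forms with $\Phi_1(Q)\to\sigma$ and $A\to0$. Then $\rho\to0$ by (15). So (16) gives $\sigma\le(2/J)\sum c_p$ for every $J$, which is impossible. ∎

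## 6. Proof of Theorem C

Throughout this section, $S=\{p\}$ and $K_p=\mathbb Q_p$.

### 6.1. The upper bound

Let $p\ge11$ and put $j=2-\kappa$. Let $Q$ be a nonzero integer form of degree $n\ge1$. Define an integer form $R$ of degree $n$ by
$$R(X^{p-1},Y^{p-1})=\prod_{\zeta^{p-1}=1}Q(\zeta X,Y).$$
Each $E_v$ is stable under multiplication by these roots of unity. Hence
$$|R|_v(z^{p-1})\le|Q|_{E_v}^{p-1}\qquad(z\in E_v,\ v\in\{p,\infty\}).\tag{17}$$
We substitute $x(s)=(s-p/2)/(s+p/2)$, and put
$$W(s)=R(s-p/2,\ s+p/2)\in\mathbb Z[s-\tfrac12].$$

Let $\mu_\infty$ be the arcsine measure on the segment $[-4i,4i]$. On this segment $|x(s)|=1$, and $\int|s|^2d\mu_\infty=8$. By concavity of the logarithm,
$$H:=\int\log|s\pm p/2|\,d\mu_\infty\le\tfrac12\log\frac{p^2+32}4\le\log p.$$
Put $\theta=H/((p-1+j)\log p)$. Then $\theta\le1/(p-1)$ and $j\theta\le2/(p+1)$.

Let $D_+=p/2+p^p(1+p\mathbb Z_p)$ and $D_-=-D_+$. The function $x(s)$ maps $\mathbb Z_p^\times$ into $1+p\mathbb Z_p$, and it maps $D_\pm$ into $p^{\pm(p-1)}(1+p\mathbb Z_p)$. All these values are $(p-1)$-th powers in $\mathbb Q_p$.

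Let $\nu_0$ and $\nu_\pm$ be the Haar probability measures on $\mathbb Z_p^\times$ and $D_\pm$. Below, $\sum_\pm$ runs over both signs if $j=2$, over $+$ alone if $j=1$, and is empty if $j=0$. Put
$$\mu_p=(1-j\theta)\nu_0+\theta\sum_\pm\nu_\pm,\qquad I(f)=\int\log|f|_\infty\,d\mu_\infty+\int\log|f|_p\,d\mu_p.$$
On the support of $\mu_v$, the value $x(s)$ is the $(p-1)$-th power of a point of $E_v$. Also, $\max(|s-p/2|_p,|s+p/2|_p)$ equals 1 on $\mathbb Z_p^\times$ and $1/p$ on $D_\pm$. Integrating the logarithm of (17) therefore gives
$$-(p-1)\,n\,\Phi_\kappa(Q)\ \ge\ I(W)-nH+nj\theta\log p\ =\ I(W)-\frac{n(p-1)H}{p-1+j}.$$
Since $p-1+j=p+1-\kappa$, Theorem D reduces the upper bound to the inequality $I(W)\ge0$.

The functional $I$ turns products into sums. By the choice of $\theta$, we have $I(s\pm p/2)\ge0$: the $p$-adic integral is at least $-\theta(p-1+j)\log p=-H$. It is thus enough to treat $f\in\mathbb Z[s-\frac12]$ with $f(\pm p/2)\ne0$. Its leading coefficient $c$ and its values $f(\pm p/2)$ are nonzero integers.

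*Complex roots.* Write a root as $z=i(w+4/w)$ with $|w|\ge2$. Then $\int\log|s-z|\,d\mu_\infty=\log|w|$, and $|z\mp p/2|\le(2+p/4)|w|$. Combining these two lower bounds for $|w|$ gives
$$\int\log|s-z|\,d\mu_\infty\ge\theta\sum_\pm\log|z\mp p/2|+\log2-j\theta\log(4+p/2).$$

*$p$-adic roots.* Put $g=p\log p/(p-1)^2$, and let $z\in\mathbb C_p$. We use Lemma 1 and the ultrametric inequality.

- The integral $\int\log|s-z|_p\,d\nu_0$ is at least $-g$ if $|z|_p=1$, and it is nonnegative otherwise.
- The difference $\int\log|s-z|_p\,d\nu_\pm-\log|z\mp p/2|_p$ is at least $-p\log p/(p-1)$ if $|z\mp p/2|_p=p^{-p}$, and it is nonnegative otherwise.

The three exceptional cases are mutually exclusive, and $\theta p\log p/(p-1)\le g$. Hence
$$\int\log|s-z|_p\,d\mu_p\ge\theta\sum_\pm\log|z\mp p/2|_p-g.$$

Summing over the roots of $f$, we obtain
$$\begin{aligned}I(f)\ge{}&(1-j\theta)\log(|c|_\infty|c|_p)+\theta\sum_\pm\log\big(|f(\pm p/2)|_\infty|f(\pm p/2)|_p\big)\\&+\deg f\cdot\Big(\log2-g-\frac{2\log(4+p/2)}{p+1}\Big).\end{aligned}$$
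The first line is nonnegative. The quantity $g+2\log(4+p/2)/(p+1)$ decreases with $p$, and at $p=11$ it is less than $0.64<\log2$. So $I(f)\ge0$, and the upper bound follows.

### 6.2. Consequences for $p\ge11$

We could now quote (2). The following slightly weaker bound suffices; for units it is due to [DM]. Let $Z=XY,\ X,\ 1$ for $\kappa=0,1,2$ respectively, and take
$$Q=\big(Z\,(X^{p-1}-Y^{p-1})\big)^{p^2}(X^{p-1}+Y^{p-1}).$$
Its degree is at most $(p^2+1)(p+1-\kappa)$, all its roots have height zero, and $|Q|_{E_p}\le p^{-p^2}$. On the unit circle $|x-1|^2+|x+1|^2=4$, which gives
$$|Q|_{E_\infty}=p^{p^2}\big(4/(p^2+1)\big)^{(p^2+1)/2}.$$
By (4), $(p+1-\kappa)h_\kappa\ge\frac12\log\frac{p^2+1}4$.

The field $L$ has only finitely many elements of height zero, so $h_\kappa\le\ell_\kappa$. The asymptotic formulas follow. For $p\ge11$ we also have
$$p\log\frac{p^2+32}{p^2+1}<\frac{31}p<3<\log\frac{p^2+1}4 .$$
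Comparing the upper and lower bounds now gives $\ell_0<h_1$ and $\ell_1<h_2$.

### 6.3. The prime 7

Let $f_2(x)=13x^2+23x+13=13(x-1)^2+49x$. Its roots $(-23\pm7\sqrt{-3})/26$ lie on the unit circle, and 7-adically they lie in $1+7\mathbb Z_7$. Their sixth roots are therefore totally 7-adic, so $h_0\le\frac1{12}\log13$.

Let $f_1(x)=(x-1)^{12}(3x+4)$, which corresponds to the weights used in [Po2]. On $1+7\mathbb Z_7$ we have $|f_1|_7\le7^{-13}$ and $|f_2|_7\le7^{-2}$. On the unit circle, with $u=\operatorname{Re}x$,
$$|f_1(x)|^2=(2-2u)^{12}(25+24u).$$
The maximum is $(49/13)^{13}$. It is attained only at $u=-23/26$, that is, at the roots of $f_2$. Hence
$$\max_{|x|=1}|f_1^kf_2|=o\big((7/\sqrt{13})^{13k}\big)\qquad(k\to\infty).$$
For large $k$ this maximum is less than $(7/\sqrt{13})^{13k+2}$. The homogenization $Q$ of $(f_1^kf_2)(x^6)$ then satisfies $\Phi_2(Q)>\frac1{12}\log13$. No algebraic unit of positive height is a root of $Q$. So (4) gives $h_2>\frac1{12}\log13\ge h_0$. ∎
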